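\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\Sa}{\mathbb S}
\newcommand{\D}{\mathcal D_A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\ii}{\mathfrak i}
\newcommand{\eps}{\varepsilon}
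\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Tame and wild free spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article studies the size of the extreme boundary of a free spectrahedron. Let $\mu_n$ be the number of real parameters needed to describe its free extreme points of size $n$ up to unitary equivalence. It is shown that a bounded real free spectrahedron is either tame, meaning that $\mu_n\le1$ for all $n$, or wild, meaning that $\max_{n\le N}\mu_n$ grows like $N^2$, which is the largest possible order. This is a convex counterpart of Drozd's tame--wild theorem. In the wild case the $C^*$-envelope of the associated operator system is not exact.

Wildness is thus forced by a single two-parameter family of free extreme points, and it can always be certified by linear algebra at a single such point. For instance, every bounded real free spectrahedron whose first level has an at least two-dimensional set of extreme points is wild. The proofs rest on the second order behaviour of the linear pencils that matricially expose free extreme points.
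\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In classical convexity the size of the extreme boundary is a first measure of how complicated a convex set is. A compact spectrahedron in $\R^g$, i.e., a bounded solution set of a linear matrix inequality, is the convex hull of its extreme points, and all of these are exposed \cite{RG}. They form a semialgebraic set whose dimension is $0$ for a polytope, is $g-1$ for a ball, and can take every value in between.

Parameter counts in representation theory behave differently. By Drozd's theorem \cite{Dr,CB}, a finite-dimensional algebra over an algebraically closed field is either tame or wild. In the first case its indecomposable modules depend on at most one parameter in each dimension. In the second case the number of parameters grows quadratically with the dimension (cf.\ \cite{dlP}).

Free spectrahedra belong to both subjects. They are convex sets, and their free extreme points are irreducible representations of a $C^*$-algebra. This algebra is not given by generators and relations, and it is known only in a few examples. In this article we show that the extreme boundary of a real free spectrahedron nevertheless obeys the dichotomy of representation theory.

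\subsection{Free spectrahedra and their extreme points}

Write $\M_{m,n}$ for the complex $m\times n$ matrices, $\M_n=\M_{n,n}$, and $\Sa_n$ for the self-adjoint matrices in $\M_n$. Products such as $V^*YV$, with $Y$ a tuple, are taken coordinatewise.

\begin{definition}
For $A\in\Sa_d^g$ and $X\in\Sa_n^g$ let $L_A(X)=I+\sum_{i=1}^gA_i\otimes X_i$. The \textbf{free spectrahedron} $\D=(\D(n))_{n\in\mathbb N}$ is given by
\[
\D(n)=\{X\in\Sa_n^g\mid L_A(X)\succeq0\}.
\]
It is \textbf{real} if the $A_i$ have real entries (the points $X$ remain complex). It is \textbf{bounded} if $\D(1)$ is bounded; then $\|X_i\|$ is bounded uniformly over all levels.
\end{definition}

\begin{definition}
A point $X\in\D$ is an \textbf{Arveson point} if $X=V^*YV$, with $Y\in\D$ and $V$ an isometry, implies $YV=VX$. An irreducible Arveson point is a \textbf{free extreme point}. We denote by $E_n$ the set of free extreme points in $\D(n)$.
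\end{definition}

Free extreme points are also called absolute extreme points. They are the finite-dimensional boundary representations \cite{Ar} of the operator system of matrix affine functions on $\D$; see \cite{Kl,EHKM}. They are matrix extreme in the sense of \cite{WW}, and hence matrix exposed by a theorem of Kriel \cite{Kr}. The general theory of matrix exposed points was developed by Klep and \v Strekelj \cite{KS}.

Evert and Helton \cite{EH} proved that a bounded real free spectrahedron is the matrix convex hull of its free extreme points, and that these form the smallest spanning set of irreducible points. It follows that the $C^*$-algebra generated by the direct sum of all free extreme points is the $C^*$-envelope of the operator system above. We denote it by $\mathfrak A$ and call it the \textbf{$C^*$-envelope of $\D$}.

How large the smallest spanning set is has been understood only in special cases. Free simplices, the free square and some discs are treated in \cite{FNT,EHKM}, and rank counts and numerical experiments appear in \cite{EEHK}. The closest results to ours are recent. Netzer \cite{Ne} constructed free extreme points of every even size in the free polygons with at least five vertices, and extended this to further free polytopes. Evert and Graham \cite{EG} constructed one-parameter families of size two and lifted families from faces. They also point out that the abundance of free extreme points has not been quantified. We measure it by the following two numbers.

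\begin{definition}\label{def:mu}
(a) The \textbf{number of parameters} $\mu_n$ of $\D$ at level $n$ is the dimension of the semialgebraic set of unitary equivalence classes of points of $E_n$ (see Subsection \ref{ss:par}). We put $\mu_n=-\infty$ if $E_n=\emptyset$.

(b) For $X\in E_n$ let $\Pi_X$ be the projection onto $\ker L_A(X)$, and let
\[
T_X=\Big\{h\in\Sa_n^g\ \Big|\ \Pi_X\Big(\sum_{i=1}^gA_i\otimes h_i\Big)\Pi_X=0\Big\},\qquad
G_X=\{\ii(Xb-bX)\mid b\in\Sa_n\}.
\]
Here $G_X$ is the tangent space to the unitary orbit of $X$, and it is contained in $T_X$. The \textbf{deformation number} of $X$ is $e(X)=\dim T_X-\dim G_X$.
\end{definition}

\subsection{Main results}

Clearly $\mu_n\le gn^2$. Our main result says that the number of parameters either never exceeds one or attains this order of growth.

\begin{thmA}[Tame--wild dichotomy]\label{thmA}
Every bounded real free spectrahedron $\D$ has exactly one of the following two properties.
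\begin{enumerate}[\rm(a)]
\item It is \textbf{tame}: $\mu_n\le1$ for all $n\in\mathbb N$.
\item It is \textbf{wild}: there is $c>0$ such that $\max_{n\le N}\mu_n\ge cN^2$ for all large $N$.
\end{enumerate}
If $\D$ is wild, then its $C^*$-envelope is not exact.
\end{thmA}

In particular, suppose that $\D$ is the matrix convex hull of one of its levels, or that its $C^*$-envelope is of type I or nuclear. Then the free extreme points of each size form finitely many points and arcs, up to unitary equivalence.

The next theorem shows that wildness is always visible at one point.

\begin{thmA}\label{thmB}
For a bounded real free spectrahedron $\D$ in $g$ variables the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\D$ is wild;
\item $\mu_n\ge2$ for some $n$;
\item $e(X)>4(g+1)$ for some free extreme point $X$.
\end{enumerate}
\end{thmA}

The threshold in (c) has the right order in $g$, by Example \ref{ex:arrow}. The two theorems apply without any description of the extreme boundary.

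\begin{corA}\label{corC}
A bounded real free spectrahedron $\D$ in $g$ variables is wild, and so has a non-exact $C^*$-envelope, in each of the following cases:
\begin{enumerate}[\rm(a)]
\item the ordinary extreme points of $\D(1)$ form a set of dimension at least two, e.g., $g\ge3$ and $\D(1)$ is strictly convex;
\item some $X\in E_n$ satisfies $(\dim\ker L_A(X))^2<(g-1)n^2-4g-3$;
\item $g=2$, the $A_i$ are diagonal, and the polygon $\D(1)$ has at least five vertices.
\end{enumerate}
\end{corA}

\subsubsection{Method of proof}
The proof has two halves. Both use a pencil that matricially exposes a free extreme point $X$ and grows quadratically away from it, uniformly over all levels (Proposition \ref{pr:expose}).

In the first half we magnify $\D$ near a general member $X$ of a two-parameter family. The family then looks like a paraboloid. Suppose that $X$ occurred only with multiplicity one in limits of free extreme points. Then the magnified set would consist of compressions of commuting tuples. But it contains a tuple which is not of this kind. So $X\oplus X$ occurs in the boundary of another family, and that family has more parameters (Corollary \ref{cor:step}). Iterating, we find that $\mu_n$ is unbounded. Magnification at a general point was used by Scheiderer \cite{Sc} and Fawzi \cite{Fa} to rule out semidefinite representations, and we borrow this idea from them.

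In the second half we deform $m$ copies of a point $X$ with many parameters. This produces $e(X)m^2$ directions. The size bound of Evert and Helton shows that at most $4(g+1)m^2$ of them can be accounted for by compressions. The rest must come from new free extreme points. A metric version of this count, modelled on the free entropy estimates of Voiculescu \cite{Vo} and Jung \cite{Ju}, rules out exactness.

\subsection{Reader's guide}
Section \ref{sec:prelim} collects the facts we need on dilations and on counting parameters. Section \ref{sec:expose} constructs the exposing pencils. Section \ref{sec:two} contains the first half of the proof and Section \ref{sec:many} the second. The main results are deduced in Section \ref{sec:proofs}, which also gives examples and states what remains open.

\section{Preliminaries}\label{sec:prelim}

From now on $\D$ is a bounded real free spectrahedron in $g$ variables, and
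\[
\kappa=2(g+1).
\]
We will use the following two results.

\begin{theorem}[{\cite[Lemma 2.1 and Theorem 1.3]{EH}}]\label{th:EH}\leavevmode
\begin{enumerate}[\rm(a)]
\item A point $X\in\D(n)$ is an Arveson point if and only if the linear map $\beta\mapsto(\sum_iA_i\otimes\beta_i)\Pi_X$ is injective on $\M_{1,n}^g$.
\item Every point of $\D(m)$ has the form $V^*YV$, where $V$ is an isometry and $Y$ is a direct sum of free extreme points of total size at most $\kappa m$.
\end{enumerate}
\end{theorem}

\subsection{Counting parameters}\label{ss:par}

We refer to \cite{BCR} for semialgebraic geometry. Recall that a semialgebraic surjection has a semialgebraic section, and that a semialgebraic map on an open set is analytic on a dense open semialgebraic subset. A nonempty semialgebraic set $T$ satisfies $\dim(\overline T\setminus T)<\dim T$.

Let $\theta$ be the polynomial map on $\Sa_n^g$ that lists the real and imaginary parts of the traces of all words in $X$ up to a fixed length. If the length is large enough in terms of $n$, the fibres of $\theta$ are the unitary orbits \cite{Pr}. For a semialgebraic set $\Sigma\subseteq\Sa_n^g$ put
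\[
\mu(\Sigma)=\dim\theta(\Sigma).
\]
The set $E_n$ is semialgebraic by Theorem \ref{th:EH}(a), and $\mu_n=\mu(E_n)$. Since traces are invariant under similarity,
\begin{equation}\label{eq:dtheta}
d\theta_X(Xb-bX)=0\qquad\text{whenever $b\in\M_n$ and $Xb-bX\in\Sa_n^g$.}
\end{equation}

\begin{lemma}\label{le:mu}
Let $\Sigma\subseteq\Sa_m^g$ be nonempty and semialgebraic.
\begin{enumerate}[\rm(a)]
\item If $\Sigma$ is closed under unitary conjugation, then $\mu(\overline\Sigma\setminus\Sigma)<\mu(\Sigma)$.
\item The set $\Sigma'$ of irreducible $n\times n$ direct summands of points of $\Sigma$ satisfies $\mu(\Sigma')\le\mu(\Sigma)$.
\item If $1\le r\le\mu(\Sigma)$, there are an open set $U\subseteq\R^r$ and an analytic semialgebraic map $U\to\Sigma$, $t\mapsto X(t)$, such that $t\mapsto\theta(X(t))$ is an immersion.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) note that $\theta(\overline\Sigma\setminus\Sigma)\subseteq\overline{\theta(\Sigma)}\setminus\theta(\Sigma)$.

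For (b) consider the semialgebraic set of pairs $(\theta(Y),\theta(X))$, where $Y\in\Sigma$ and $X\in\Sigma'$ is a summand of $Y$. Its first projection has finite fibres, so it has dimension at most $\mu(\Sigma)$. Its second projection is $\theta(\Sigma')$.

For (c) take a semialgebraic analytic immersion of an open subset of $\R^r$ into $\theta(\Sigma)$, compose it with a semialgebraic section of $\theta|_\Sigma$, and shrink the domain.
\end{proof}

\begin{lemma}\label{le:e}
If $\mu_n\ge1$, then $e(X)\ge\mu_n$ for some $X\in E_n$.
\end{lemma}

\begin{proof}
Take $X(t)$ from Lemma \ref{le:mu}(c) with $\Sigma=E_n$ and $r=\mu_n$, and let $X=X(t^0)$ for some $t^0\in U$. The function $\Pi_XL_A(X(t))\Pi_X$ is positive semidefinite and vanishes at $t^0$, so its derivative vanishes there. Thus the $r$ partial derivatives of $X(t)$ at $t^0$ lie in $T_X$. By \eqref{eq:dtheta} they are linearly independent modulo $G_X$.
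\end{proof}

\subsection{Pencils and homogeneous coordinates}

Fix $n\in\mathbb N$. For $Y\in\Sa_M^g$ put $Y_0=I$ and $\widehat Y=(Y_0,\dots,Y_g)$. With $A_0=I$ let
\[
\cL(y)=\sum_{i=0}^gA_i\otimes y_i\qquad\text{for a tuple }y=(y_0,\dots,y_g),
\]
so that $L_A(Y)=\cL(\widehat Y)$. We equip $\M_{M,n}$ and $\Sa_n^{g+1}$ with the inner products
\[
\langle\gamma,\delta\rangle=\frac1n\tr(\delta^*\gamma),\qquad\langle P,y\rangle=\frac1n\sum_{i=0}^g\tr(P_iy_i).
\]
A tuple $P\in\Sa_n^{g+1}$ is called a \textbf{pencil}. Its value at $Y\in\Sa_M^g$ is the self-adjoint operator $P[Y]$ on $\M_{M,n}$ given by
\[
P[Y]\gamma=\sum_{i=0}^gY_i\gamma P_i.
\]
Under the usual identification of $\M_{M,n}$ with $\C^n\otimes\C^M$ this is $\sum_iP_i^{\mathsf T}\otimes Y_i$. We have
\begin{equation}\label{eq:pair}
\langle P[Y]\gamma,\gamma\rangle=\langle P,\gamma^*\widehat Y\gamma\rangle.
\end{equation}
For $\|\gamma\|=1$ the tuples $\gamma^*\widehat Y\gamma$ with $Y\in\D$ form, up to scaling, the convex set $\Gamma_n(\D)$ of \cite[Section 3.3]{KS}. The pencil $\one=(I,0,\dots,0)$ has the identity operator as its value at every $Y$.

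We identify $\Sa_{mn}^{g+1}$ with $\Sa_m\otimes\Sa_n^{g+1}$. After reordering tensor factors, $\cL(u\otimes x)=u\otimes\cL(x)$.

\begin{lemma}\label{le:dilate}
Let $y=\sum_lu_l\otimes x_l\in\Sa_m\otimes\Sa_n^{g+1}$ satisfy $y_0\succ0$ and $\cL(y)\succeq0$. Then there are a direct sum $Y$ of free extreme points, of size $M\le\kappa mn$, and a linear map $W:\C^m\to\M_{M,n}$ such that
\[
W^*P[Y]W=\sum_l\langle P,x_l\rangle\,u_l\qquad\text{for every pencil }P\in\Sa_n^{g+1}.
\]
\end{lemma}

\begin{proof}
The tuple $(y_0^{-1/2}y_iy_0^{-1/2})_{i=1}^g$ lies in $\D(mn)$. By Theorem \ref{th:EH}(b) we get $y=\gamma^*\widehat Y\gamma$, with $Y$ as stated and $\gamma\in\M_{M,mn}$. Split $\gamma$ into blocks $\gamma_1,\dots,\gamma_m\in\M_{M,n}$ and let $W$ send the $a$-th basis vector to $\gamma_a$. The $(a,b)$ entry of $W^*P[Y]W$ is $\frac1n\sum_i\tr(\gamma_a^*Y_i\gamma_bP_i)$, and $\gamma_a^*\widehat Y\gamma_b=\sum_l(u_l)_{ab}\,x_l$.
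\end{proof}

\section{Exposing pencils}\label{sec:expose}

The faces of a spectrahedron are exposed by the kernels of its defining pencil \cite{RG}. In this section we make this quantitative for free extreme points.

\begin{definition}
The \textbf{exposing pencil} of $X\in E_n$ is the pencil $\Phi\in\Sa_n^{g+1}$ determined by
\[
\langle\Phi,y\rangle=\tr\big(\Pi_X\cL(y)\Pi_X\big)\qquad(y\in\Sa_n^{g+1}).
\]
\end{definition}

\begin{proposition}\label{pr:expose}
Let $\Phi$ be the exposing pencil of $X\in E_n$. There are constants $C>0$ and $0<\tau\le1$ such that the following hold for all $M\in\mathbb N$ and $Y\in\D(M)$.
\begin{enumerate}[\rm(a)]
\item For every $\gamma\in\M_{M,n}$,
\[
\sum_{i=1}^g\|Y_i\gamma-\gamma X_i\|^2\le C\langle\Phi[Y]\gamma,\gamma\rangle.
\]
\item $\ker\Phi[Y]=\{\gamma\mid Y\gamma=\gamma X\}$. The dimension of this space is the multiplicity of $X$ as a direct summand of $Y$, and its unit vectors are isometries.
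\item If a pencil $\Lambda$ satisfies $\Lambda[X]I=0$, then $\Lambda[Y]^2\preceq C_\Lambda\Phi[Y]$, with $C_\Lambda$ independent of $M$ and $Y$.
\item The spectral subspace $\cH_Y$ of $\Phi[Y]$ for the interval $[0,\tau]$ has dimension at most $M/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Pi=\Pi_X$ and $D_i\gamma=Y_i\gamma-\gamma X_i$.

(a) Since $\D$ is bounded, $L_A(Y)^2\preceq C_1L_A(Y)$ for a constant $C_1$. Hence, by \eqref{eq:pair},
\[
\big\|L_A(Y)(I\otimes\gamma)\Pi\big\|_{\rm HS}^2\le C_1\tr\big(\Pi(I\otimes\gamma)^*L_A(Y)(I\otimes\gamma)\Pi\big)=C_1\langle\Phi[Y]\gamma,\gamma\rangle.
\]
As $L_A(X)\Pi=0$, we have $L_A(Y)(I\otimes\gamma)\Pi=(\sum_{i=1}^gA_i\otimes D_i\gamma)\Pi$. The squared Hilbert--Schmidt norm of this matrix is the sum of $\|(\sum_iA_i\otimes\beta_i)\Pi\|_{\rm HS}^2$ over the $M$ rows $\beta\in\M_{1,n}^g$ of the tuple $(D_i\gamma)_i$. By Theorem \ref{th:EH}(a), each term is at least a fixed positive multiple of $\|\beta\|^2$.

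(b) One inclusion follows from (a). We have $\Phi[X]\succeq0$ and $\langle\Phi[X]I,I\rangle=\langle\Phi,\widehat X\rangle=0$, so $\Phi[X]I=0$. If $Y\gamma=\gamma X$, then $\Phi[Y]\gamma=\gamma\,(\Phi[X]I)=0$. The remaining claims follow from Schur's lemma, by which $\delta^*\gamma=\langle\gamma,\delta\rangle I$ for any two intertwiners.

(c) The assumption says $\Lambda_0=-\sum_{i=1}^gX_i\Lambda_i$. So $\Lambda[Y]\gamma=\sum_{i=1}^g(D_i\gamma)\Lambda_i$, and (a) applies.

(d) Since $X$ is irreducible, the distance of a matrix $b\in\M_n$ from $\frac1n\tr(b)I$ is at most a constant times $\sum_i\|X_ib-bX_i\|$. For $b=\gamma^*\delta$ we have $X_ib-bX_i=\gamma^*(D_i\delta)-(D_i\gamma)^*\delta$. So by (a) there is a constant $C_2$, independent of $\tau$ and $Y$, such that in operator norm
\[
\big\|\gamma^*\delta-\langle\delta,\gamma\rangle I\big\|\le C_2\sqrt\tau\,\|\gamma\|\|\delta\|\qquad(\gamma,\delta\in\cH_Y).
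\]
Let $v_1,\dots,v_n$ be the standard basis of $\C^n$. For $\gamma_1,\dots,\gamma_n\in\cH_Y$ we get
\[
\Big\|\sum_a\gamma_av_a\Big\|^2=\sum_{a,b}v_a^*\gamma_a^*\gamma_bv_b\ge(1-nC_2\sqrt\tau)\sum_a\|\gamma_a\|^2.
\]
If $nC_2\sqrt\tau<1$, the map $\cH_Y^n\to\C^M$, $(\gamma_a)_a\mapsto\sum_a\gamma_av_a$, is therefore injective.
\end{proof}

\begin{remark}
By (a) and (b), the pencil $\Phi$ matricially exposes $X$ in the sense of \cite[Definition 3.1]{KS}. For $Y=X$, part (b) gives the one-dimensional kernel of \cite[Proposition 3.4]{KS}. What we need beyond this is that the constants do not depend on the level of $Y$.
\end{remark}

\section{Two-parameter families}\label{sec:two}

The aim of this section is Corollary \ref{cor:step}: a family of free extreme points with at least two parameters gives rise to one with more parameters.

\subsection{A pencil on the paraboloid}

We need a linear matrix inequality that holds on the paraboloid $s=a_1^2+a_2^2$ but fails at a tuple satisfying the natural second moment conditions. Its existence goes back to Woronowicz \cite{Wo}; see also the entangled states of Horodecki \cite{Ho}. We give an explicit version, based on a weighted shift as in \cite{St}.

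Let $v_0,\dots,v_3$ be the standard basis of $\C^4$, and define $Z,S\in\M_4$ by
\[
Zv_0=v_1,\quad Zv_1=v_2,\quad Zv_2=2v_3,\quad Zv_3=0,\qquad S=\diag(1,1,4,4).
\]
Write $Z=U_1+\ii U_2$ with $U_1,U_2\in\Sa_4$.

\begin{lemma}\label{le:witness}\leavevmode
\begin{enumerate}[\rm(a)]
\item There are $S_{jk}\in\Sa_4$, $j,k\in\{1,2\}$, with $S_{12}=S_{21}$ and $S_{11}+S_{22}=S$, such that the block matrix $(S_{jk}-U_jU_k)_{j,k}$ is positive semidefinite.
\item There are $B_0,\dots,B_3\in\Sa_4$ with $B_3\succ0$, and numbers $b,\eta>0$, such that
\begin{equation}\label{eq:B1}
B_0+a_1B_1+a_2B_2+sB_3\succeq bI\qquad\text{for all $a\in\R^2$ and $s\ge(1-\eta)|a|^2$,}
\end{equation}
whereas
\begin{equation}\label{eq:B2}
B_0\otimes I+B_1\otimes U_1+B_2\otimes U_2+B_3\otimes S\not\succeq0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\Delta=\frac12(S-U_1^2-U_2^2)$ and $K=\frac12(U_1U_2-U_2U_1)$. Let $S_{jj}=U_j^2+\Delta$ and $S_{12}=S_{21}=\frac12(U_1U_2+U_2U_1)$. The block matrix in question is $\left(\begin{smallmatrix}\Delta&-K\\K&\Delta\end{smallmatrix}\right)$, which is unitarily equivalent to
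\[
(\Delta+\ii K)\oplus(\Delta-\ii K)=\tfrac12(S-ZZ^*)\oplus\tfrac12(S-Z^*Z).
\]
This is positive semidefinite, since $ZZ^*=\diag(0,1,1,4)$ and $Z^*Z=\diag(1,1,4,0)$.

(b) For $z=a_1+\ii a_2\in\C$ and $\xi=(\xi_0,\dots,\xi_3)\in\C^4$ let
\begin{align*}
p_1&=|z\xi_0-\xi_1|^2+|\bar z\xi_1-\xi_0|^2+|z\xi_1-\xi_2|^2,\\
p_2&=|\xi_2|^2+|\xi_3|^2-2\re(z\xi_2\bar\xi_3)+\tfrac1{10}(1+|z|^2)\|\xi\|^2.
\end{align*}
For $\lambda>0$ define $B_0,\dots,B_3$ by
\[
\lambda p_1+p_2=\xi^*(B_0+a_1B_1+a_2B_2+|a|^2B_3)\xi.
\]
Then $B_3\succeq\frac1{10}I$. The functions $\tilde p_j=p_j/(1+|z|^2)$ extend continuously to the compact space $(\C\cup\{\infty\})\times\{\|\xi\|=1\}$, and $\tilde p_1\ge0$.

We claim that $\tilde p_2\ge\frac1{10}$ wherever $\tilde p_1=0$. At $z=\infty$ we have $\tilde p_2=\frac1{10}$. If $z\in\C$ and $p_1=0$, then $\xi_2=z^2\xi_0$ and $(|z|^2-1)\xi_0=0$. So $\xi_2=0$ or $|z|=1$, and in both cases $|\xi_2|^2+|\xi_3|^2\ge2\re(z\xi_2\bar\xi_3)$. This proves the claim.

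By compactness we can fix $\lambda$ so large that $\lambda\tilde p_1+\tilde p_2\ge b$ for some $b>0$. Then \eqref{eq:B1} holds with $\eta=b/\|B_3\|$.

Now evaluate the quadratic form of the matrix in \eqref{eq:B2} at $\sum_kv_k\otimes v_k$. This amounts to replacing, in $\lambda p_1+p_2$, the monomials
\[
\bar\xi_k\xi_l,\quad z\bar\xi_k\xi_l,\quad\bar z\bar\xi_k\xi_l,\quad|z|^2\bar\xi_k\xi_l
\]
by the $(k,l)$ entries of $I$, $Z$, $Z^*$ and $S$, respectively. Each of the three terms of $p_1$ gives $1-2+1=0$. The polynomial $p_2$ gives $1+1-4+\frac1{10}(4+10)<0$.
\end{proof}

\subsection{Limits of multiplicity two}

\begin{theorem}\label{th:double}
Let $\Sigma\subseteq E_n$ be semialgebraic with $\mu(\Sigma)\ge2$. Then there are $X\in\Sigma$, an integer $m\le4\kappa n$ and a point $Y\in\overline{E_m}$ that has $X\oplus X$ as a direct summand.
\end{theorem}

\begin{proof}
Take a family $X(t)\in\Sigma$, $t\in U\subseteq\R^2$, from Lemma \ref{le:mu}(c). After shrinking and translating $U$ we may assume that $0\in U$ and that the semialgebraic maps $t\mapsto\Pi_{X(t)}$ and $t\mapsto L_A(X(t))^{1/2}$ are analytic. The exposing pencil $\Phi^t$ of $X(t)$ is then analytic in $t$. Put $X=X(0)$ and $\Phi=\Phi^0$. All partial derivatives below are taken at $0$.

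Suppose that $X\oplus X$ is not a summand of any point of $\overline{E_m}$ with $m\le4\kappa n$. We derive a contradiction in four steps.

\smallskip
\emph{Step 1: local coordinates.}
The function $t\mapsto\langle\Phi^t,\widehat X\rangle$ is nonnegative and vanishes at $0$. Hence $(\partial_j\Phi^t)[X]I$ is orthogonal to $I$. By Proposition \ref{pr:expose}(b) the kernel of $\Phi[X]$ is $\C I$, so there are $\rho_1,\rho_2\in\M_n$ with
\[
\Phi[X]\rho_j=-(\partial_j\Phi^t)[X]I.
\]
For $t$ and $s$ near $0$ define
\[
\gamma(t)=I+t_1\rho_1+t_2\rho_2,\qquad
\Psi^t=\gamma(t)\Phi^t\gamma(t)^*,\qquad
x(s)=(\gamma(s)^{-1})^*\,\widehat{X(s)}\,\gamma(s)^{-1}.
\]
Then $\Psi^t[Y]\delta=\big(\Phi^t[Y](\delta\gamma(t))\big)\gamma(t)^*$. It follows that $\Psi^t[Y]\succeq0$ for all $Y\in\D$, and that
\[
(\partial_j\Psi^t)[X]I=(\partial_j\Phi^t)[X]I+\Phi[X]\rho_j+(\Phi[X]I)\rho_j^*=0.
\]

The analytic function $f(t,s)=\langle\Psi^t,x(s)\rangle$ is nonnegative and vanishes for $s=t$. Its Taylor series at the origin therefore begins with $q(s-t)$, where $q$ is a positive semidefinite quadratic form on $\R^2$. We claim that $q$ is positive definite. By Proposition \ref{pr:expose}(a),
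\[
\sum_{i=1}^g\big\|X_i(s)\gamma(s)^{-1}-\gamma(s)^{-1}X_i\big\|^2\le Cf(0,s).
\]
Comparing quadratic terms, we see that $q(s)=0$ implies $\sum_js_j\partial_jX=X\rho-\rho X$ with $\rho=\sum_js_j\rho_j$. Since $\theta(X(t))$ is an immersion, \eqref{eq:dtheta} gives $s=0$.

After a linear change of coordinates we may thus assume $q(s)=|s|^2$. Put $\Lambda_j=-\frac12\partial_j\Psi^t$. Then $\Lambda_j[X]I=0$, and the expansion of $f$ gives
\begin{equation}\label{eq:jets}
\langle\Phi,x(s)\rangle=|s|^2+O(|s|^3),\qquad\langle\Lambda_j,x(s)\rangle=s_j+O(|s|^2).
\end{equation}

\smallskip
\emph{Step 2: the paraboloid inequality.}
We have
\[
\Psi^t=\Phi-2t_1\Lambda_1-2t_2\Lambda_2+Q(t)+O(|t|^3),
\]
where the pencil $Q(t)$ is quadratic in $t$. From the expansion of $f(t,0)$ we get $\langle Q(t),\widehat X\rangle=|t|^2$.

Let $y=\omega^*\widehat Y\omega$, with $Y\in\D$, be close to $\widehat X$, and put $a_j=\langle\Lambda_j,y\rangle$. Then $|a|=O(\|y-\widehat X\|)$, and choosing $t=a$ yields
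\[
0\le\langle\Psi^a,y\rangle=\langle\Phi,y\rangle-2|a|^2+|a|^2+O\big(|a|^2\|y-\widehat X\|\big).
\]
With $\eta$ from Lemma \ref{le:witness} we conclude that
\begin{equation}\label{eq:parab}
\langle\Phi,y\rangle\ge(1-\eta)|a|^2\qquad\text{whenever $y$ is sufficiently close to $\widehat X$.}
\end{equation}

\smallskip
\emph{Step 3: an inequality on the free extreme points.}
For $\eps>0$ put
\[
F_\eps(Y)=B_0\otimes I+\eps^{-1}\big(B_1\otimes\Lambda_1[Y]+B_2\otimes\Lambda_2[Y]\big)+\eps^{-2}B_3\otimes\Phi[Y].
\]
We claim that, for all small $\eps$, $F_\eps(Y)\succeq0$ for every $Y\in E_m$ with $m\le4\kappa n$.

Otherwise there are such an $m$, numbers $\eps_k\to0$ and points $Y^k\in E_m$ converging to some $Y\in\overline{E_m}$ with $F_{\eps_k}(Y^k)\not\succeq0$. Since $\eps_k^2F_{\eps_k}(Y^k)\to B_3\otimes\Phi[Y]$, the operator $\Phi[Y]$ is singular. By our assumption and Proposition \ref{pr:expose}(b), its kernel is spanned by one isometry $V$, and $YV=VX$.

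Let $\lambda_k$ be the least eigenvalue of $\Phi[Y^k]$. For large $k$ it is simple, the other eigenvalues are bounded away from $0$, and we can choose unit eigenvectors $\omega_k\to V$ for it. Then $\omega_k^*\widehat{Y^k}\omega_k\to\widehat X$. So by \eqref{eq:parab} the numbers $a_j^k=\langle\Lambda_j[Y^k]\omega_k,\omega_k\rangle$ satisfy $\lambda_k\ge(1-\eta)|a^k|^2$ for large $k$. Also,
\[
\Lambda_j[Y^k]\omega_k\to\Lambda_j[Y]V=V(\Lambda_j[X]I)=0.
\]

Write a vector of $\C^4\otimes\M_{m,n}$ as $w=\xi\otimes\omega_k+w'$ with $w'\in\C^4\otimes\omega_k^\perp$. The first and the last term of $F_{\eps_k}(Y^k)$ respect this decomposition. Hence there is $c>0$ such that, for large $k$ and uniformly in $w$,
\begin{align*}
\langle F_{\eps_k}(Y^k)w,w\rangle\ge{}&\xi^*\Big(B_0+\frac{a_1^k}{\eps_k}B_1+\frac{a_2^k}{\eps_k}B_2+\frac{\lambda_k}{\eps_k^2}B_3\Big)\xi\\
&-o(1)\,\|\xi\|\frac{\|w'\|}{\eps_k}+c\,\frac{\|w'\|^2}{\eps_k^2}.
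\end{align*}
By \eqref{eq:B1} the first term is at least $b\|\xi\|^2$. So the right-hand side is nonnegative for large $k$, a contradiction. This proves the claim.

\smallskip
\emph{Step 4: a point that violates the inequality.}
We have $\cL(x(s))=R(s)^*R(s)$ for the analytic map $R(s)=L_A(X(s))^{1/2}(I\otimes\gamma(s)^{-1})$. Expand
\begin{align*}
x(s)&=x^0+\sum_js_jx^j+\sum_{j,k}s_js_kx^{jk}+O(|s|^3),\\
R(s)&=R_0+\sum_js_jR_j+\sum_{j,k}s_js_kR_{jk}+O(|s|^3),
\end{align*}
with $x^{jk}$ and $R_{jk}$ symmetric in $j,k$. Then $\cL(x^0)=R_0^*R_0$, $\cL(x^j)=R_0^*R_j+R_j^*R_0$, and
\[
\cL(x^{jk})=R_0^*R_{jk}+R_{jk}^*R_0+\tfrac12(R_j^*R_k+R_k^*R_j).
\]
Using the matrices of Lemma \ref{le:witness}(a), define
\begin{align*}
y'&=I\otimes x^0+\eps\sum_jU_j\otimes x^j+\eps^2\sum_{j,k}S_{jk}\otimes x^{jk},\\
R'&=I\otimes R_0+\eps\sum_jU_j\otimes R_j+\eps^2\sum_{j,k}S_{jk}\otimes R_{jk}.
\end{align*}
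Since the $S_{jk}$ are self-adjoint and symmetric in $j,k$,
\[
\cL(y')=(R')^*R'+\eps^2\sum_{j,k}(S_{jk}-U_jU_k)\otimes R_j^*R_k+O(\eps^3).
\]
The first two terms on the right are positive semidefinite. So there is a constant $C_0$ such that $y=y'+C_0\eps^3I\otimes\one$ satisfies $\cL(y)\succeq0$ and $y_0\succ0$ for all small $\eps$.

Lemma \ref{le:dilate} now gives a direct sum $Y$ of free extreme points, of size at most $4\kappa n$, and a map $W$. By \eqref{eq:jets} and $S_{11}+S_{22}=S$,
\[
W^*W=I+O(\eps),\qquad W^*\Lambda_j[Y]W=\eps U_j+O(\eps^2),\qquad W^*\Phi[Y]W=\eps^2S+O(\eps^3).
\]
Hence $(I\otimes W)^*F_\eps(Y)(I\otimes W)$ converges to the matrix in \eqref{eq:B2} as $\eps\to0$. But $F_\eps(Y)\succeq0$ by Step 3, as $F_\eps$ respects direct sums. This contradicts \eqref{eq:B2}.
\end{proof}

\begin{corollary}\label{cor:step}
If $\mu_n\ge2$, then $\mu_m>\mu_n$ for some $m$ with $2n\le m\le4\kappa n$. In particular, $\sup_m\mu_m=\infty$.
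\end{corollary}

\begin{proof}
Let $\Sigma_m$ be the semialgebraic set of those $X\in E_n$ for which $X\oplus X$ is a summand of a point of $\overline{E_m}$. By Theorem \ref{th:double}, the complement in $E_n$ of the union of the $\Sigma_m$ with $2n\le m\le4\kappa n$ has at most one parameter. So $\mu(\Sigma_m)=\mu_n$ for one of these $m$. A point with summand $X\oplus X$ is reducible and hence not in $E_m$. Parts (b) and (a) of Lemma \ref{le:mu} give
\[
\mu_n=\mu(\Sigma_m)\le\mu(\overline{E_m}\setminus E_m)<\mu_m.\qedhere
\]
\end{proof}

\section{Points with many deformations}\label{sec:many}

Throughout this section we fix $X\in E_n$ with $r=e(X)\ge1$. Let $\Phi$, $\tau$ and $\cH_Y$ be as in Proposition \ref{pr:expose}. The letter $C$ denotes constants that depend only on $A$ and $X$ and may change from line to line.

\subsection{Matrix-valued deformations}

Choose a basis $h^1,\dots,h^r$ of the orthogonal complement of $G_X$ in $T_X$ that is orthonormal for the inner product $\frac1n\sum_i\tr(h_ih_i')$. Orthogonality to $G_X$ means $\sum_i(X_ih_i^j-h_i^jX_i)=0$. Hence
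\[
\Lambda_j=\Big(-\sum_{i=1}^gX_ih_i^j,\ h_1^j,\dots,h_g^j\Big)
\]
is a tuple of self-adjoint matrices, and $\Lambda_j[X]I=0$. By Proposition \ref{pr:expose}(c),
\begin{equation}\label{eq:dom}
\Lambda_j[Y]^2\preceq C\,\Phi[Y]\qquad(Y\in\D).
\end{equation}
Let $\mathcal U_m$ be the set of $u\in\Sa_m^r$ with $\|u_j\|\le1$ for all $j$. The next lemma shows that every such tuple can be read off, approximately, from a small spectral subspace at an Arveson point of size linear in $m$.

\begin{lemma}\label{le:universal}
There is $\eps_0>0$ with the following property. For all $m\in\mathbb N$, $u\in\mathcal U_m$ and $0<\eps\le\eps_0$ there are a direct sum $Y$ of free extreme points, of size $M\le\kappa mn$, and a map $W:\C^m\to\M_{M,n}$ with $\|W\|\le2$, such that
\[
\big\|\eps^{-1}W^*f(\Phi[Y])\,\Lambda_j[Y]\,f(\Phi[Y])W-u_j\big\|\le\frac{C\eps}{\sqrt\sigma}\qquad(j=1,\dots,r)
\]
for every $0<\sigma\le1$ and every function $f:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\sigma]$.
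\end{lemma}

\begin{proof}
Put
\[
y=I\otimes\widehat X+\eps\sum_ju_j\otimes(0,h^j)+C_0\eps^2I\otimes\one.
\]
Then $\cL(y)=I\otimes L_A(X)+\eps H+C_0\eps^2I$. Here $\|H\|\le C_1$ with $C_1$ independent of $m$ and $u$, and $(I\otimes\Pi_X)H(I\otimes\Pi_X)=0$ because $h^j\in T_X$.

Let $\lambda>0$ be a lower bound for the nonzero eigenvalues of $L_A(X)$. Decompose a vector as $w=w_0+w_1$, with $w_0$ in the range and $w_1$ in the kernel of $I\otimes\Pi_X$. Then
\[
\langle\cL(y)w,w\rangle\ge(\lambda-\eps C_1)\|w_1\|^2-2\eps C_1\|w_0\|\|w_1\|+C_0\eps^2\|w_0\|^2.
\]
This is nonnegative if $C_0=2C_1^2/\lambda$ and $\eps C_1\le\lambda/2$.

Take $Y$ and $W$ from Lemma \ref{le:dilate}. We have
\[
\langle\Phi,\widehat X\rangle=\langle\Phi,(0,h^k)\rangle=\langle\Lambda_j,\widehat X\rangle=0,\qquad\langle\Lambda_j,(0,h^k)\rangle=\delta_{jk}.
\]
Therefore
\[
W^*W=(1+C_0\eps^2)I,\qquad\|W^*\Phi[Y]W\|\le C\eps^2,\qquad\|W^*\Lambda_j[Y]W-\eps u_j\|\le C\eps^2.
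\]
In particular $\|W\|\le2$ if $\eps_0$ is small.

Put $W'=f(\Phi[Y])W$. Since $(1-f(t))^2\le t/\sigma$, we get $\|W-W'\|\le C\eps/\sqrt\sigma$. By \eqref{eq:dom}, both $\Lambda_j[Y]W$ and $\Lambda_j[Y]W'$ have norm at most $C\eps$. Hence $(W')^*\Lambda_j[Y]W'$ differs from $W^*\Lambda_j[Y]W$ by at most $C\eps^2/\sqrt\sigma$ in norm, and the lemma follows.
\end{proof}

\subsection{Quadratic growth}

\begin{theorem}\label{th:growth}
If $e(X)>2\kappa$, then there is $c>0$ such that $\max_{k\le N}\mu_k\ge cN^2$ for all large $N$.
\end{theorem}

\begin{proof}
Fix $m\in\mathbb N$ and let $N=\kappa nm$. For each $k$ choose a semialgebraic set $E_k'\subseteq E_k$ that meets every unitary orbit in $E_k$ exactly once; it has dimension $\mu_k$. Let $\mathcal Y$ be the set of direct sums of points from the sets $E_k'$, of total size at most $N$. It is a finite union of semialgebraic sets of dimension at most
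\[
\nu=\max\{\mu_{k_1}+\dots+\mu_{k_p}\mid k_1+\dots+k_p\le N\}.
\]
In Lemma \ref{le:universal} we may take $Y\in\mathcal Y$, by a unitary conjugation.

By Proposition \ref{pr:expose}(d), $\dim\cH_Y\le\kappa m$ for $Y\in\mathcal Y$. So the semialgebraic set of pairs $(Y,W')$, with $Y\in\mathcal Y$ and $W':\C^m\to\cH_Y$ linear, has real dimension at most $\nu+2\kappa m^2$. Consider its image under
\[
(Y,W')\mapsto\big((W')^*\Lambda_j[Y]W'\big)_{j=1}^r\in\Sa_m^r.
\]
Apply Lemma \ref{le:universal} with $\sigma=\tau$ and $f$ the indicator function of $[0,\tau]$. Taking $W'=\eps^{-1/2}f(\Phi[Y])W$ and letting $\eps\to0$, we see that the closure of the image contains $\mathcal U_m$. Comparing dimensions gives
\[
\nu\ge(r-2\kappa)m^2\ge m^2=\alpha N^2,\qquad\text{where }\alpha=(\kappa n)^{-2}.
\]
In a sum that attains $\nu$, some term must satisfy $\mu_k\ge\alpha Nk$. As $\mu_k\le gk^2$, this forces $k\ge\alpha N/g$, and so $\mu_k\ge\alpha^2N^2/g$. This proves the theorem for multiples $N$ of $\kappa n$. For other $N\ge\kappa n$, round down to such a multiple.
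\end{proof}

\subsection{Failure of exactness}

We use the following known result; see \cite[Sections 3.2 and 4.3]{Br}. On a separable exact $C^*$-algebra, every amenable trace generates a hyperfinite von Neumann algebra in its GNS representation. This applies in particular to weak$^*$ limits of normalized traces of finite-dimensional representations. Below, $\|\cdot\|_2$ denotes the Hilbert--Schmidt norm with respect to the normalized trace.

\begin{lemma}\label{le:hyper}
Let $\mathfrak B$ be a separable unital exact $C^*$-algebra, let $b_0,\dots,b_r\in\mathfrak B$, and let $\delta>0$. There is $k\in\mathbb N$ such that for every unital representation $\pi:\mathfrak B\to\M_N$ some unital $*$-subalgebra of $\M_N$ of dimension at most $k$ contains each $\pi(b_j)$ up to an error less than $\delta$ in $\|\cdot\|_2$.
\end{lemma}

\begin{proof}
Suppose that for each $k$ a representation $\pi_k:\mathfrak B\to\M_{N_k}$ admits no such subalgebra. The $\pi_k$ define a $*$-homomorphism $\pi$ into a tracial ultraproduct of the $\M_{N_k}$. By the result quoted above, $\pi(\mathfrak B)''$ is hyperfinite. So it has a finite-dimensional subalgebra $\mathcal C$ that contains each $\pi(b_j)$ up to $\delta/2$. Matrix units lift from tracial ultraproducts, so the inclusion of $\mathcal C$ lifts to a sequence of $*$-homomorphisms $\mathcal C\to\M_{N_k}$. Adjoin the identity to their ranges. The resulting subalgebras have dimension at most $\dim\mathcal C+1$ and have the required property for infinitely many $k$, a contradiction.
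\end{proof}

\begin{theorem}\label{th:exact}
If the $C^*$-envelope $\mathfrak A$ of $\D$ is exact, then $e(X)\le8\kappa$.
\end{theorem}

\begin{proof}
Let $\mathbf x_1,\dots,\mathbf x_g$ be the generators of $\mathfrak A$ and let $\mathbf x_0=1$. We regard a pencil $P$ as the element $\sum_iP_i^{\mathsf T}\otimes\mathbf x_i$ of the exact $C^*$-algebra $\mathfrak B=M_n(\mathfrak A)$. Every direct sum $Y$ of free extreme points, of size $M$, gives a representation $\pi_Y$ of $\mathfrak B$ on $\M_{M,n}$ with $\pi_Y(P)=P[Y]$. These representations determine the norm of $\mathfrak B$, so $\Lambda_j^2\le C\Phi$ in $\mathfrak B$ by \eqref{eq:dom}.

Fix $R\ge1$; the constants $C$ will not depend on it. Choose $\eps\le\eps_0$ so small that $\sigma=R^2\eps^2<\tau/2$. Take continuous functions $f,f_0:[0,\infty)\to[0,1]$ such that $f$ is $1$ on $[0,\sigma]$ and $0$ on $[2\sigma,\infty)$, while $f_0$ is $1$ on $[0,2\sigma]$ and $0$ on $[\tau,\infty)$. Put
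\[
b_0=f_0(\Phi),\qquad b_j=\eps^{-1}f(\Phi)\Lambda_jf(\Phi)\quad(j=1,\dots,r).
\]
For $j\ge1$ we have $b_0b_j=b_j$ and $\|b_j\|\le C\eps^{-1}\sqrt{2\sigma}\le CR$. Let $k$ be given by Lemma \ref{le:hyper} for these elements and $\delta=R^{-2}$.

Now let $u\in\mathcal U_m$ and take $Y$ and $W$ from Lemma \ref{le:universal}. Writing $\pi=\pi_Y$, we have
\[
\|W^*\pi(b_j)W-u_j\|\le C/R\qquad(j\ge1).
\]
Let $\mathcal C$ be the subalgebra given by Lemma \ref{le:hyper} for $\pi$, and let $d_j$ be the trace preserving conditional expectation of $\pi(b_j)$ onto $\mathcal C$. Then $\|d_j\|\le\|b_j\|$ and $\|\pi(b_j)-d_j\|_2<R^{-2}$. Moreover $0\preceq d_0\preceq I$ and
\[
\tr d_0=\tr\pi(b_0)\le\dim\cH_Y\le\kappa m.
\]
The spectral projection $p\in\mathcal C$ of $d_0$ for $[\frac12,1]$ thus has rank at most $2\kappa m$. For $j\ge1$,
\[
\|(I-p)\pi(b_j)\|_2\le2\|(I-d_0)\pi(b_j)\|_2=2\|(\pi(b_0)-d_0)\pi(b_j)\|_2\le C/R.
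\]
So $\|\pi(b_j)-pd_jp\|_2\le C/R$. The representation $\pi$ acts on a space of dimension $nM\le\kappa n^2m$, which is at most a constant times $m$. Compressing by $W$, we therefore obtain in $\Sa_m$
\begin{equation}\label{eq:approx}
\|(pW)^*(pd_jp)(pW)-u_j\|_2\le C/R\qquad(j\ge1).
\end{equation}

We count the approximants in \eqref{eq:approx}. Embed the range of $p$ isometrically into $\C^{2\kappa m}$ in such a way that $p\mathcal Cp$ becomes an algebra of the form
\[
\bigoplus_l(\M_{k_l}\otimes I_{m_l})\oplus0,\qquad\sum_lk_l^2\le k.
\]
For fixed $k$, the number of such algebras is bounded by a polynomial in $m$. In each of them the $r$-tuples of norm at most $CR$ have a $(1/R)$-net, in operator norm, whose size is bounded independently of $m$. The matrix $pW$ lies in the operator norm ball of radius $2$ in $\M_{2\kappa m,m}$. This space has real dimension $4\kappa m^2$, so the ball has an $R^{-2}$-net with at most $(5R^2)^{4\kappa m^2}$ points. Replacing $(pd_jp)_j$ and $pW$ by net points changes \eqref{eq:approx} by at most $C/R$. Hence $\mathcal U_m$ is covered by at most
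\[
\operatorname{poly}(m)\,(5R^2)^{4\kappa m^2}
\]
sets, each of which is a product of $r$ balls of radius $C/R$ for $\|\cdot\|_2$. The polynomial may depend on $R$.

By the standard norm estimate for Gaussian matrices, a uniformly distributed point of the $\|\cdot\|_2$-unit ball of $\Sa_m$ has operator norm at most $3$ with probability at least $\frac12$ when $m$ is large. Comparing volumes, such a covering of $\mathcal U_m$ needs at least $2^{-r}(R/3C)^{rm^2}$ sets. Taking logarithms, dividing by $m^2$ and letting $m\to\infty$ gives
\[
r\log(R/3C)\le4\kappa\log(5R^2).
\]
As $R\ge1$ was arbitrary, $r\le8\kappa$.
\end{proof}

\section{The dichotomy and examples}\label{sec:proofs}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Clearly (a) implies (b) in Theorem \ref{thmB}. If $\mu_n\ge2$ for some $n$, then $\sup_m\mu_m=\infty$ by Corollary \ref{cor:step}. By Lemma \ref{le:e} the deformation numbers of the free extreme points are then unbounded, so (c) holds. Since $2\kappa=4(g+1)$, Theorem \ref{th:growth} shows that (c) implies (a). This proves Theorem \ref{thmB}.

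The equivalence of (a) and (b) says that $\D$ is wild if and only if it is not tame. In that case the deformation numbers are unbounded, so $\mathfrak A$ is not exact by Theorem \ref{th:exact}. This proves Theorem \ref{thmA}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
(a) The extreme points of the first level of a real free spectrahedron are free extreme \cite{EHKM}. So $\mu_1\ge2$.

(b) Let $k=\dim\ker L_A(X)$. Then $\dim T_X\ge gn^2-k^2$, and $\dim G_X=n^2-1$ because $X$ is irreducible. Hence $e(X)\ge(g-1)n^2+1-k^2>4(g+1)$.

(c) The proof of \cite[Theorem 3.1]{Ne} constructs a semialgebraic family of free extreme points of size $2m$, indexed by distinct small numbers $c_1,\dots,c_m>0$. In the coordinates used there, the first matrix has a support projection $P$, the second is a projection $Q$, and the $c_j$ are the nonzero eigenvalues of $PQP$. They are thus unitary invariants, up to order. So $\mu_4\ge2$.
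\end{proof}

\subsection{Examples}

\begin{example}
The free extreme points of the free square $\{-I\preceq X_1,X_2\preceq I\}$ are the irreducible pairs of symmetries. So $\mu_1=0$ and $\mu_2=1$, there are no larger free extreme points, and the free square is tame. The disc $\{\|X_1+\ii X_2\|\le1\}$ is tame as well: its free extreme points are the points of the unit circle.
\end{example}

\begin{example}
The set $\{X_1^2+X_2^2\preceq I\}$, called the wild disk in \cite{EHKM}, is a bounded real free spectrahedron with the same first level as the previous disc. For $0<\varphi,\psi<\pi/2$ let
\[
X_1=\cos\varphi\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
X_2=\sin\varphi\begin{pmatrix}\cos\psi&\sin\psi\\\sin\psi&-\cos\psi\end{pmatrix}.
\]
This pair is irreducible, and it is an Arveson point because $X_1^2+X_2^2=I$. The traces of $X_1^2$ and $X_1X_2$ determine $\varphi$ and $\psi$, so $\mu_2\ge2$. Thus the wild disk is wild in our sense. The solutions of $X_1^2+X_2^2=I$ do not explain this, since the irreducible ones have size at most two.
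\end{example}

\begin{example}\label{ex:arrow}
Let $g=2p$ and consider the inequality
\[
\begin{pmatrix}
I-\sum_jY_j&X_1&\cdots&X_p\\
X_1&Y_1&&\\
\vdots&&\ddots&\\
X_p&&&Y_p
\end{pmatrix}\succeq0
\]
in self-adjoint variables $X_j,Y_j$, where the omitted entries are zero. After a translation its solution set is a bounded real free spectrahedron.

By a Schur complement, a positive semidefinite matrix of this shape is a sum of $p$ positive semidefinite matrices, the $j$-th of which is supported on the block rows and columns $0$ and $j$. Each of these has self-adjoint blocks. By the dilation theorem for contractions, it is a sum of tensor products of real positive semidefinite $2\times2$ matrices with positive semidefinite matrices. So the solution set is the matrix convex hull of $p$ ellipses through the origin of its first level, and it is tame.

The origin is a free extreme point. Its space $T_X$ consists of the directions of the variables $X_j$, so its deformation number is $p=g/2$. Hence the threshold $4(g+1)$ in Theorem \ref{thmB} is optimal up to a constant factor.
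\end{example}

\begin{remark}
The following questions are not settled here.

(a) In all the tame examples above the free extreme points have size at most two. We do not know whether their sizes are bounded for every tame real free spectrahedron. A positive answer would show that the $C^*$-envelope is always either subhomogeneous or not exact.

(b) Our notion of wildness is numerical. We do not construct an embedding of the representation theory of a free algebra, as Drozd's theorem does.

(c) The proofs of Theorems \ref{thmA} and \ref{thmB} use that $A$ is real only through Theorem \ref{th:EH}(b). That statement can fail for complex pencils \cite{Kr,Pa}, and we do not know whether the dichotomy holds for them.
\end{remark}

\end{document}
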